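# Polynomial-time adiabatic passage to counterflow superfluidity in mirror-coupled Mott insulators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Counterflow superfluidity (CSF) has been observed in six-site chains, reached by an adiabatic ramp from a spin-Mott state. Whether such a ramp scales to large systems depends on the smallest gap along the way. Here we show that a local change of the protocol makes it provably scalable within the spin-1 description. Two copies of the system, of $N$ sites each, are joined site by site by an antiferromagnetic exchange $J'$, which may be arbitrarily weak. The gap is then at least $J'/2N$ for every easy-plane anisotropy, geometry and boundary condition. A single number-conserving ramp of duration $O(N^4\epsilon^{-3})$ brings the copies within energy $\epsilon$ per site of their uncoupled ground state. For periodic arrays of copies, we also prove that the ramp ends in a state with true long-range antipair order.

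---

**Introduction.** In a Mott insulator of two bosonic components, the total density is frozen but the components can still flow against each other. When this motion becomes coherent, the result is a counterflow superfluid, or equivalently an xy-ferromagnet of pseudo-spins [1,2]. Schachenmayer *et al.* proposed to reach it adiabatically from the spin-Mott state, which has one atom of each component on every site [3]. Zheng *et al.* carried out this passage in chains of six sites and measured antipair correlations with a correlation length of 5.9(8) sites [4].

The passage crosses a quantum critical point and ends in a gapless phase, so its cost in larger systems is not obvious. Ramps of this kind have been studied numerically in chains [3,5]. Rigorous gap bounds have recently been derived from the quantum Lee–Yang theorem [6,7]. For the Hamiltonians it covers, a uniform field opens a gap proportional to the field, which gives efficient adiabatic algorithms [8,9] (see also [10]). For the CSF this field is a microwave drive. It converts one component into the other and breaks the symmetry that defines the phase, and the bounds vanish when it is removed. To our knowledge, no polynomial guarantee covering all anisotropies is known for a local ramp that conserves both atom numbers.

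In this work, we obtain such a guarantee by coupling the system to a mirror copy of itself. The coupling makes the pair reflection positive [11,12], even though the ferromagnetic exchange within each copy is not. This bounds the cost of changing the magnetization. A zero-field Lee–Yang argument then shows that no other excitation is cheaper. Coupling two copies to obtain a gapped ground state is an idea familiar from thermofield-double constructions [13]. Our results are theorems about the effective spin model, and we report no experiment or simulation.

**Mirror-coupled layers in a two-component Bose–Hubbard model.** With two atoms per site and $U\gg t$, the operators $S^+=b_\uparrow^\dagger b_\downarrow$ and $S^z=(n_\uparrow-n_\downarrow)/2$ form a spin 1. On a set $\Lambda$ of $N$ sites, which we call a layer, the effective Hamiltonian is [2–4]

$$
H_\Lambda=-\sum_{i<j}J_{ij}\,\mathbf S_i\cdot\mathbf S_j+u\sum_i (S_i^z)^2,\qquad J_{ij}\ge0,\quad u\ge 0. \tag{1}
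$$

The experiment [4] corresponds to an open chain with $J=4t^2/U_{\uparrow\downarrow}$, $u=U-U_{\uparrow\downarrow}$ and a final ratio $u/J\approx0.42$. We allow any couplings $J_{ij}\geq 0$.

Place identical layers on the vertices $r$ of a graph $T$, and join corresponding sites by rungs:

$$
H=\sum_{r\in T}H_\Lambda^{(r)}+J'\sum_{\langle rr'\rangle}\sum_{i\in\Lambda}\mathbf S_{i,r}\cdot\mathbf S_{i,r'},\qquad J'>0. \tag{2}
$$

We consider two choices of $T$, with coordination number $z$.

- In a *mirror pair*, $T$ is a single bond and $z=1$. Two chains then form a ladder.
- In an *array*, $T$ is a $d$-dimensional torus of even side $L\ge4$, and $z=2d$.

There are $V=N|T|$ sites in total. The magnetization $M=\sum S^z=(N_\uparrow-N_\downarrow)/2$ is conserved.

The sign of $J'$ is obtained by offsetting neighboring layers by an energy larger than $U$ (see the Supplementary Materials, SM). This sign reversal has been demonstrated in optical superlattices [14–16].

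**A gap at every anisotropy.** Our central result is independent of the couplings inside the layers.

> **Theorem 1.** For all $J_{ij}\ge0$, $u\ge0$ and $J'>0$, the Hamiltonian (2) has a unique ground state. It has $M=0$, and the gap above it satisfies
> $$\Delta\ge zJ'/V. \tag{3}$$
> For a mirror pair, $\Delta\ge J'/2N$.

The bound holds in the spin-Mott phase, at the transition and throughout the CSF. For a mirror pair it is optimal up to a factor of two. Indeed, for $u=0$ and $J_{ij}\to\infty$, each layer locks into a spin of length $N$. The rungs then act as $(J'/N)\,\mathbf S_A\cdot\mathbf S_B$, whose gap is $J'/N$.

**Adiabatic passage from the spin-Mott state.** Let $u>0$, and let $H_{\rm ex}$ collect all exchange terms in Eq. (2). We turn them on together,

$$
H(s)=u\sum_{i,r}(S^z_{i,r})^2+sH_{\rm ex},
$$

with $s$ rising linearly from 0 to 1 in a time $\tau$ ($\hbar=1$). The initial state is the spin-Mott state, with $S^z=0$ on every site. Define

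$$
\kappa_\Lambda=\max_i\sum_jJ_{ij},\qquad \kappa=\kappa_\Lambda+zJ',\qquad \gamma=\frac{zJ'}{V}\min\Big\{1,\frac{u}{6\kappa}\Big\}.
$$

> **Theorem 2.** The gap of $H(s)$ is at least $\gamma$ for all $s\in[0,1]$. Up to a phase, the final state $\Phi$ and the ground state $\Psi$ of $H$ satisfy
> $$\|\Phi-\Psi\|\le \frac{10\,(\kappa V)^{3/2}}{\tau\,\gamma^{5/2}}. \tag{4}$$

At fixed couplings and fixed error, a duration $O(V^4)$ is therefore sufficient. The state stays in the sector $M=0$, so fluctuations of a uniform field along the quantization axis have no effect.

Since $J'$ can be arbitrarily small, the theorem also applies to the original model (1). Let $E_\Lambda$ be its ground-state energy.

> **Corollary.** For a mirror pair and any $\epsilon>0$, choose $J'=\epsilon/3$ and $\tau=10(\kappa V)^{3/2}\gamma^{-5/2}\sqrt{(2u+3\kappa)/\epsilon}$. Then
> $$\langle\Phi|H_\Lambda^{(1)}+H_\Lambda^{(2)}|\Phi\rangle-2E_\Lambda\le 2N\epsilon. \tag{5}$$
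> For fixed $u>0$, fixed $\kappa_\Lambda$ and small $\epsilon$, the duration is $O(N^4\epsilon^{-3})$.

No gap is assumed for $H_\Lambda$. The accuracy $\epsilon$ may shrink as any inverse power of $N$, and the time remains polynomial. If $H_\Lambda$ has a unique ground state with gap $g$, both layers end in it with probability at least $1-2N\epsilon/g$. Only the gap at the end point enters this estimate.

**Long-range antipair correlations.** In arrays we can also prove that the prepared state is ordered. The antipair correlation of two sites $a,b$ in the ground state is

$$
\langle b^\dagger_{a\uparrow}b_{a\downarrow}b^\dagger_{b\downarrow}b_{b\uparrow}\rangle=2\langle S^x_aS^x_b\rangle .
$$

The rungs make its sign alternate from layer to layer, so we define

$$
m^2=\frac1N\sum_{i\in\Lambda}\frac1{|T|^2}\sum_{r,r'}(-1)^{r+r'}\langle S^x_{i,r}S^x_{i,r'}\rangle ,
$$

where $(-1)^r$ is the parity of $r$.

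> **Theorem 3.** For all sufficiently large $L$, uniformly in $\Lambda$, the ground state of an array satisfies
> - $m^2\ge0.03$ if $d=2$ and $u+\kappa_\Lambda\le J'/2$;
> - $m^2\ge0.11$ if $d=3$ and $u+\kappa_\Lambda\le 2J'$.

The value of $m^2$ in the prepared state differs from this by at most $2\|\Phi-\Psi\|$. When $\Lambda$ is a single site, the theorem covers a square lattice with sign-reversed exchange at the ratio $u/J'=0.42$. It also covers a square array of the chains of Ref. [4], of any length, when $J'\ge5J$. In both cases a product state is carried in polynomial time to a state with off-diagonal long-range order.

**Conclusion and outlook.** A weak mirror coupling gives the passage from the spin-Mott state an inverse-polynomial gap, at every anisotropy and without breaking number conservation. The route demonstrated in six-site chains thus has a variant that provably scales to any size.

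Several limits remain. We have not bounded the gap of a single ferromagnetic layer without its partner, and we prove long-range order only under the conditions of Theorem 3. The proofs assume identical layers, unitary evolution and the spin Hamiltonian (2), so heating and higher orders in $t/U$ are not included. The time bound is a worst-case estimate and is far too conservative to set the ramp of a small experiment. Lowering its exponent and tolerating unequal layers are natural next steps.

**References**

[1] A. B. Kuklov and B. V. Svistunov, Phys. Rev. Lett. **90**, 100401 (2003).
[2] E. Altman, W. Hofstetter, E. Demler and M. D. Lukin, New J. Phys. **5**, 113 (2003).
[3] J. Schachenmayer *et al.*, Phys. Rev. A **92**, 041602(R) (2015).
[4] Y.-G. Zheng *et al.*, arXiv:2403.03479.
[5] A. Venegas-Gomez *et al.*, arXiv:2003.10905.
[6] T. Asano, J. Phys. Soc. Jpn. **29**, 350 (1970); M. Suzuki and M. E. Fisher, J. Math. Phys. **12**, 235 (1971).
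[7] B. Wong, S. Bravyi, D. Gosset and Y. Liu, arXiv:2602.03605.
[8] C. Rayudu and J. Takahashi, arXiv:2607.10765.
[9] S. Bravyi, D. Gosset, Y. Liu and B. Wong, arXiv:2607.14401.
[10] D. Wei, arXiv:2609.26802.
[11] F. J. Dyson, E. H. Lieb and B. Simon, J. Stat. Phys. **18**, 335 (1978); J. Fröhlich, R. Israel, E. H. Lieb and B. Simon, Commun. Math. Phys. **62**, 1 (1978).
[12] T. Kennedy, E. H. Lieb and B. S. Shastry, J. Stat. Phys. **53**, 1019 (1988); Phys. Rev. Lett. **61**, 2582 (1988).
[13] W. Cottrell, B. Freivogel, D. M. Hofman and S. F. Lokhande, JHEP **02** (2019) 058.
[14] S. Trotzky *et al.*, Science **319**, 295 (2008).
[15] H. Sun *et al.*, Nat. Phys. **17**, 990 (2021).
[16] T. Chalopin *et al.*, arXiv:2405.19322.
[17] J. Borcea and P. Brändén, Invent. Math. **177**, 541 (2009).
[18] P. Brändén, Adv. Math. **216**, 302 (2007).
[19] S. Jansen, M.-B. Ruskai and R. Seiler, J. Math. Phys. **48**, 102111 (2007).
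[20] D. Ueltschi, J. Math. Phys. **54**, 083301 (2013).

---

# SUPPLEMENTARY MATERIALS

## 1. From the two-component Bose–Hubbard model to the rung coupling

This section motivates Eq. (2) by standard perturbation theory. The proofs do not use it.

Consider two doubly occupied sites $a,b$ with tunnelling $t'$ and energy offset $\varepsilon$, and neglect $u$ in the energy denominators. A virtual hop costs $U\pm\varepsilon$, depending on its direction. Since

$$
\sum_{\sigma\sigma'}b^\dagger_{a\sigma'}b_{a\sigma}b^\dagger_{b\sigma}b_{b\sigma'}=\tfrac12n_an_b+2\,\mathbf S_a\cdot\mathbf S_b,
$$

the second-order spin coupling is

$$
J'=-2t'^2\Big(\frac1{U+\varepsilon}+\frac1{U-\varepsilon}\Big)=\frac{4t'^2U}{\varepsilon^2-U^2}.
$$

This is positive for $\varepsilon>U$. The offset must avoid tunnelling resonances, and the doubly occupied manifold is then metastable.

## 2. The gap of mirror-coupled layers

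Sites $(i,r)$ are denoted by $a,b$, and are called even or odd according to the parity of $r$. Let $E$ be the ground-state energy of $H$, and let $E_M$ be the lowest energy at magnetization $M$.

### 2.1 The cost of changing the magnetization

For real numbers $g_e,h_e$ on the rungs $e=(a,b)$, define

$$
H[g,h]=H-J'\sum_e\big[g_e(S^x_a+S^x_b)+h_e(S^z_a+S^z_b)\big]+\frac{J'}2\sum_e(g_e^2+h_e^2).
$$

**Lemma 1.** The ground-state energy of $H[g,h]$ is at least $E$.

This is Gaussian domination [11,12]. We give the proof to show that it places no condition on the couplings inside a layer.

*Proof.* Rotate all odd layers by $\pi$ about the $y$ axis. Each $H_\Lambda$ is unchanged and is a real matrix. Up to the signs of $g_e$ and $h_e$, each rung term becomes

$$
\frac{J'}2\Big[(S^x_a-S^x_b-g_e)^2+(S^z_a-S^z_b-h_e)^2\Big]-J'(iS^y_a)(iS^y_b)-\frac{J'}2\sum_{c=a,b}\big[(S^x_c)^2+(S^z_c)^2\big].
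$$

Cut $T$ into two mirror halves by a plane through rungs. On each cut rung, attach the shifts $g_e,h_e$ to the left spin. Then

$$
H[g,h]=A\otimes1+1\otimes B-\sum_kC_k\otimes D_k,
$$

where all matrices are real. Let $H_L$ be obtained by replacing $(B,D_k)$ with $(A,C_k)$, and $H_R$ by the opposite replacement.

Expanding the Trotter product

$$
\Big[(e^{-\beta A/n}\otimes e^{-\beta B/n})\Big(1+\frac\beta n\sum_kC_k\otimes D_k\Big)\Big]^n
$$

writes its trace as a sum of products of a real left trace and a real right trace. The Cauchy–Schwarz inequality and $n\to\infty$ give

$$
(\mathrm{Tr}\,e^{-\beta H[g,h]})^2\le \mathrm{Tr}\,e^{-\beta H_L}\;\mathrm{Tr}\,e^{-\beta H_R}.
$$

As $\beta\to\infty$, the ground-state energy of $H[g,h]$ is therefore at least the mean of those of $H_L$ and $H_R$. Both have the form $H[g',h']$. Their fields are copied from one half and vanish on the cut rungs, because equal shifts cancel in the squares.

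The ground-state energy grows at large fields, so it has a minimizer. Choose one with the fewest rungs carrying a nonzero field. If such a rung exists, cut through it. Then $H_L$ and $H_R$ are both minimizers, and one of them has fewer such rungs. This is a contradiction, so zero field is a minimizer. ∎

Now take $g_e=0$ and $h_e=h$ on all $zV/2$ rungs. Lemma 1 gives $E_M-zJ'hM+zJ'Vh^2/4\ge E$. The choice $h=2M/V$ yields

$$
E_M-E\ge zJ'M^2/V. \tag{S1}
$$

### 2.2 A zero-free kernel

From here on we work in the frame obtained from Eq. (2) by rotating the odd layers by $\pi$ about the $z$ axis. Every bond then has the form

$$
K_{ab}\big(-S^x_aS^x_b-S^y_aS^y_b+\lambda_{ab}S^z_aS^z_b\big),\qquad K_{ab}\ge0, \tag{S2}
$$

with $\lambda_{ab}=-1$ within layers and $\lambda_{ab}=+1$ on rungs.

Write each spin 1 as the triplet of two spins 1/2, labelled by $\alpha,\beta$. To a vector $\varphi$ with amplitudes $\varphi_\sigma$, assign the polynomial

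$$
\varphi(w)=\sum_\sigma\varphi_\sigma\prod_{\alpha:\,\sigma_\alpha=\uparrow}w_\alpha .
$$

For spin-1 states we give the two variables of a site $a$ the same value $w_a$. This polynomial determines the state, and it is homogeneous of degree $V+M$ for magnetization $M$. For a real orthonormal eigenbasis $\varphi_n$ of $H$, with energies $\mathcal E_n$, define

$$
\mathcal K_t(w,v)=\sum_ne^{-t\mathcal E_n}\varphi_n(w)\varphi_n(v),\qquad t>0.
$$

**Lemma 2.** $\mathcal K_t(w,v)\ne0$ whenever $\operatorname{Im}w_a>0$ and $\operatorname{Im}v_a<0$ for all $a$.

This is a form of the quantum Lee–Yang theorem [6,7]. Call a polynomial *stable* if it has no zero with all variables in the open upper half-plane. We use the following case of Theorem 1.1 of Ref. [17]. Let $\mathcal T$ be a linear map on polynomials of degree at most one in each variable. If its symbol $\mathcal T[\prod_\alpha(w_\alpha+y_\alpha)]$ is stable in $(w,y)$, then $\mathcal T$ sends every stable polynomial to a stable polynomial or to zero.

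*Proof.* Let $k_{\alpha\beta}(\lambda)=-s^x_\alpha s^x_\beta-s^y_\alpha s^y_\beta+\lambda s^z_\alpha s^z_\beta$. Each bond (S2) is $K_{ab}$ times a sum of four such terms. On the triplet of one site, $(S^z)^2=3/4+k_{\alpha\beta}(1)$. So, up to a constant, $H$ is the restriction of a nonnegative combination $\tilde H$ of terms $k_{\alpha\beta}(\pm1)$, and $\tilde H$ preserves the triplet subspace.

Apart from a positive constant and the factors $w_\alpha+y_\alpha$ of the other spins, the symbol of $e^{-tk_{12}(\lambda)}$ is

$$
Q=c_0(w_1w_2+y_1y_2)+c_1(w_1y_2+w_2y_1)+c_2(w_1y_1+w_2y_2),
$$

where $c_0=e^{-t\lambda/2}$, $c_1=\cosh(t/2)$ and $c_2=\sinh(t/2)$. The eigenvalues of the quadratic form $2Q$ are

$$
c_0+c_1+c_2,\qquad c_0-c_1-c_2,\qquad c_1-c_0-c_2,\qquad c_2-c_0-c_1 .
$$

For $|\lambda|\le1$ only the first is positive.

Suppose $Q(\xi+i\eta)=0$, with $\xi$ real and all components of $\eta$ positive. Then $Q(\xi)=Q(\eta)>0$, and $\xi,\eta$ are $Q$-orthogonal. They would span a plane on which $Q$ is positive definite, which is impossible. Hence $Q$ is stable.

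Every Trotter factor of $e^{-t\tilde H}$ is invertible and therefore preserves stability. By Hurwitz's theorem, so does $e^{-t\tilde H}$. Apply it to $\prod_\alpha(1+v_\alpha w_\alpha)$, which is stable in $w$ when all $\operatorname{Im}v_\alpha<0$. Identifying the variables within each site gives $\mathcal K_t$, up to a positive factor. ∎

### 2.3 The lowest excitation changes the magnetization

**Lemma 3.** Suppose the ground state $\Psi$ is unique and has $M=0$. Then the first excited eigenspace contains a state with $M\ne0$.

*Proof.* We first derive a Rayleigh-type inequality, standard for stable polynomials [18]. In the domain of Lemma 2, the roots of $\mathcal K_t$ in the variable $v_a$ lie in the closed upper half-plane. Therefore $\operatorname{Im}\partial_{v_a}\ln\mathcal K_t\ge0$. By continuity this also holds at boundary points where $\mathcal K_t\ne0$.

At a real point this imaginary part is zero. Moving $w_a$ slightly into the upper half-plane shows that

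$$
\partial_{w_a}\partial_{v_a}\ln|\mathcal K_t(w,v)|\ge0 \tag{S3}
$$

for all real $w,v$ with $\mathcal K_t(w,v)\ne0$.

Let $\varphi_j$ be a real orthonormal basis of the first excited eigenspace, and put $f_j=\varphi_j/\Psi$. Where $\Psi(w)\Psi(v)\neq0$,

$$
\mathcal K_t=e^{-tE}\Psi(w)\Psi(v)\Big[1+e^{-t\Delta}\sum_jf_j(w)f_j(v)+o(e^{-t\Delta})\Big].
$$

The remainder is a finite sum of rational functions multiplied by faster exponentials, so it can be differentiated term by term. Multiplying Eq. (S3) by $e^{t\Delta}$ and letting $t\to\infty$ gives

$$
\sum_j(\partial_af_j)(w)\,(\partial_af_j)(v)\ge0 .
$$

Suppose all $\varphi_j$ have $M=0$. Then each $f_j$ is homogeneous of degree zero, so $\partial_af_j$ is odd. Setting $v=-w$ gives $\sum_j(\partial_af_j)^2\le0$ for every $a$. Thus $f_j$ is constant and $\varphi_j\propto\Psi$, a contradiction. ∎

### 2.4 Proof of Theorem 1

First let all $J_{ij}>0$. In the frame (S2), the off-diagonal elements of $H$ in the $S^z$ basis are nonpositive and connect all configurations of a given $M$. By the Perron–Frobenius theorem, each sector has a unique lowest state $\psi_M$, with positive amplitudes.

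Equation (S1) then shows that $\psi_0$ is the unique ground state. By Lemma 3, the first excited energy is attained at some $M\ne0$. Equation (S1) gives $\Delta\ge zJ'/V$.

The two lowest eigenvalues, counted with multiplicity, are continuous in the couplings. The bound and the uniqueness therefore extend to $J_{ij}\ge0$, and Eq. (S1) again forces $M=0$. ∎

## 3. The adiabatic passage

### 3.1 The gap at the start of the ramp

For $s>0$, Theorem 1 gives $H(s)$ a gap of at least $szJ'/V$. This is at least $\gamma$ when $s\ge u/6\kappa$. Since $u/4\ge\gamma$, the next lemma completes the gap statement of Theorem 2.

**Lemma 4.** For $0\le s\le u/6\kappa$, the gap of $H(s)$ is at least $u/4$.

*Proof.* At $s=0$ the gap is $u$. For $s>0$ we may again assume all $J_{ij}>0$, by continuity. The bonds of $H(s)$ satisfy $\sum_bK_{ab}\le s\kappa$.

Fix $1\le M\le V$. Write $\delta=E_M-E_{M-1}$ and $\langle X\rangle=\langle\psi_{M-1}|X|\psi_M\rangle$, so that $\delta\langle X\rangle=\langle[X,H(s)]\rangle$. Let $p=|0\rangle\langle1|$ and $q=|{-1}\rangle\langle0|$, so that $S^-=\sqrt2(p+q)$. The sums $A=\sum_a\langle p_a\rangle$ and $B=\sum_a\langle q_a\rangle$ are nonnegative, and $A+B>0$.

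We have $[p,(S^z)^2]=p$ and $[q,(S^z)^2]=-q$. The commutator of $S_a^-+S_b^-$ with the bond (S2) is

$$
K_{ab}(1+\lambda_{ab})(S^z_aS^-_b+S^-_aS^z_b).
$$

Take $X=\sum_aS^-_a$. Positivity of the amplitudes and $|S^z|\le1$ give

$$
\delta(A+B)\ge u(A-B)-2s\kappa(A+B). \tag{S4}
$$

The commutator of $q_a$ with the bond is

$$
K_{ab}\Big[\tfrac1{\sqrt2}\big(|0\rangle\langle0|-|{-1}\rangle\langle{-1}|\big)_aS^-_b-\tfrac1{\sqrt2}\big(|{-1}\rangle\langle1|\big)_aS^+_b+\lambda_{ab}\,q_aS^z_b\Big].
$$

Its matrix element is at most $K_{ab}\langle p_b+q_b+q_a\rangle$. Taking $X=\sum_aq_a$ therefore gives

$$
(\delta+u)B\le s\kappa(A+B)+s\kappa B. \tag{S5}
$$

If $\delta\ge0$ and $s\kappa\le u/6$, Eq. (S5) gives $B\le(A+B)/5$. Equation (S4) then gives $\delta\ge3u/5-u/3>u/4$. So $\delta$ never lies in $[0,u/4]$. It is continuous in $s$ and equals $u$ at $s=0$, hence it stays above $u/4$.

Since $E_{-M}=E_M$, every sector with $M\ne0$ lies at least $u/4$ above the ground state. Lemma 3 completes the proof. ∎

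### 3.2 The error of the ramp

We use the usual integration by parts [19], together with the concavity of the ground-state energy. Primes denote $d/ds$.

Let $\psi(s)$ be the real normalized ground state, with energy $E(s)$. Let $R$ be the inverse of $H(s)-E(s)$ on $\psi^\perp$, extended by zero on $\psi$, so that $\|R\|\le1/\gamma$. Put $W=H_{\rm ex}-E'$.

The spectrum of $\mathbf S_a\cdot\mathbf S_b$ has width 3, so that of $H_{\rm ex}$ has width at most $\Omega=3\kappa V/2$. Hence $\|W\|\le\Omega$, and also $\gamma\le\Omega$. Perturbation theory gives

$$
\psi'=-RW\psi,\qquad E''=-2\langle\psi|WRW|\psi\rangle .
$$

It follows that $\|\psi'\|\le\Omega/\gamma$ and $\|\psi'\|^2\le-E''/2\gamma$. Since $E'(0)-E'(1)\le\Omega$, the Cauchy–Schwarz inequality gives

$$
\int_0^1\|\psi'\|\,ds\le\sqrt{\Omega/2\gamma}.
$$

Set $\chi=R\psi'$. Differentiating the equations that define $R$ and $\psi$ gives

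$$
\chi'=-RWR\psi'-2R^2W\psi'-\langle\psi'|R|\psi'\rangle\,\psi .
$$

Thus $\|\chi\|\le\Omega/\gamma^2$ and $\|\chi'\|\le4\Omega\|\psi'\|/\gamma^2$.

Let $\mathcal U$ solve $i\,\mathcal U'=\tau(H(s)-E(s))\,\mathcal U$ with $\mathcal U(0)=1$. Then

$$
(\mathcal U^\dagger\psi)'=\mathcal U^\dagger\psi'=-\frac i\tau(\mathcal U^\dagger)'\chi .
$$

Integrating by parts,

$$
\|\mathcal U(1)\psi(0)-\psi(1)\|\le\frac1\tau\Big(\frac{2\Omega}{\gamma^2}+\frac{2\sqrt2\,\Omega^{3/2}}{\gamma^{5/2}}\Big)\le\frac{5\,\Omega^{3/2}}{\tau\gamma^{5/2}} .
$$

As $5(3/2)^{3/2}<10$, this proves Eq. (4). ∎

### 3.3 Proof of the Corollary

The stated $\tau$ gives $\|\Phi-\Psi\|^2\le\epsilon/(2u+3\kappa)$. The spectrum of $H$ has width at most $V(u+3\kappa/2)$, so

$$
\langle\Phi|H-E|\Phi\rangle=\langle\Phi-\Psi|H-E|\Phi-\Psi\rangle\le V\epsilon/2=N\epsilon .
$$

The rung term has spectral width $3J'N=N\epsilon$. Removing it raises the energy above the ground state by at most this amount, which proves Eq. (5). Finally $\gamma\propto\epsilon/N$ for small $\epsilon$, so $\tau=O(N^4\epsilon^{-3})$. ∎

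## 4. Long-range off-diagonal spin correlations

We prove Theorem 3 by adapting the sum-rule method of Ref. [12]. We work in the frame (S2), where the factor $(-1)^{r+r'}$ in $m^2$ is absent. The unique ground state has the symmetries of the torus and is invariant under spin rotations about $z$. Define the averages over rungs and sites

$$
c=\langle S^x_aS^x_b\rangle=\langle S^y_aS^y_b\rangle,\qquad c_z=-\langle S^z_aS^z_b\rangle,\qquad \rho=\langle(S^z_a)^2\rangle,
$$

and put $\nu=u/dJ'$ and $\mu=\kappa_\Lambda/dJ'$.

### 4.1 Bounds on local correlations

In the $S^y$ eigenbasis, write $S^x=(\Sigma^++\Sigma^-)/2$ and $S^z=\pm(\Sigma^+-\Sigma^-)/2i$, with ladder operators $\Sigma^\pm$. The operators $S^x_aS^x_b\pm S^z_aS^z_b$ and $(S^x_a)^2-(S^z_a)^2$ then have nonnegative entries. Also $(S^x_a)^2+(S^z_a)^2$ is diagonal. So $H$ has nonpositive off-diagonal entries, and the ground state has nonnegative amplitudes in this basis. Consequently

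$$
|\langle S^z_aS^z_b\rangle|\le\langle S^x_aS^x_b\rangle,\qquad c_z\le c,\qquad \rho\le\tfrac23 .
$$

The Cauchy–Schwarz inequality gives $c_z\le\rho$. For any two distinct sites, $\mathbf S_a\cdot\mathbf S_b\le1$ and the first bound above give

$$
\langle S^y_aS^y_b+S^z_aS^z_b\rangle\le\tfrac23\langle\mathbf S_a\cdot\mathbf S_b\rangle\le\tfrac23 . \tag{S6}
$$

The product state polarized along $x$ minimizes every bond inside the layers. Comparing its energy with $E$ gives $2c+c_z\ge1+\nu(\rho-\frac12)$. For $\nu\le2/3$, using $c_z\le\rho$ and then $c_z\le c$, we obtain

$$
c\ge\frac{2-\nu}{6-2\nu}. \tag{S7}
$$

### 4.2 Infrared bound

For $k\ne0$, let $S_{i,k}=|T|^{-1/2}\sum_re^{ik\cdot r}S^x_{i,r}$ and $\zeta_k=d^{-1}\sum_{l=1}^d\cos k_l$.

Apply Lemma 1 with $h=0$ and with $g$ nonzero only on the rungs at layer site $i$. Take $g$ to be the lattice gradient, from the even to the odd site, of a small multiple of $\cos k\cdot r$ or of $\sin k\cdot r$. Adding the two second-order inequalities gives

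$$
\sum_{n\neq0}\frac{|\langle\varphi_n|S_{i,k}|\Psi\rangle|^2}{\mathcal E_n-E}\le\frac1{4dJ'(1-\zeta_k)} .
$$

The same sum with $\mathcal E_n-E$ in the numerator equals $\frac12\langle[S_{i,-k},[H,S_{i,k}]]\rangle$. Averaged over $i$, this is

$$
dJ'(1+\zeta_k)(c+c_z)+u\big(1-\tfrac32\rho\big)+\frac1{2N}\sum_{i,j}J_{ij}\langle S^y_{i,r}S^y_{j,r}+S^z_{i,r}S^z_{j,r}\rangle .
$$

By Eq. (S6), the last term is at most $\kappa_\Lambda/3$.

Let $G_k=N^{-1}\sum_i\langle S_{i,-k}S_{i,k}\rangle$. For $\zeta_k\ge0$, the Cauchy–Schwarz inequality gives

$$
G_k\le\frac12\sqrt{\frac{1+\zeta_k}{1-\zeta_k}}\;\sqrt{c+c_z+\nu\big(1-\tfrac32\rho\big)+\tfrac13\mu}.
$$

Since $c_z\le\min(c,\rho)$ and $\nu\le2/3$, the second radicand is at most $2c+\nu(1-\frac32c)+\frac13\mu$.

### 4.3 Sum rule

We have $c=m^2+|T|^{-1}\sum_{k\ne0}\zeta_kG_k$. Dropping the terms with $\zeta_k<0$ gives, uniformly in $\Lambda$ as $L\to\infty$,

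$$
m^2\ge c-\frac{I_d}2\sqrt{2c+\nu\big(1-\tfrac32c\big)+\tfrac13\mu}-o(1), \tag{S8}
$$

where

$$
I_d=\int_{[-\pi,\pi]^d}\frac{d^dk}{(2\pi)^d}\,\max(\zeta_k,0)\sqrt{\frac{1+\zeta_k}{1-\zeta_k}} .
$$

The published values are $I_2=0.6468\ldots<0.65$ and $I_3=0.3498\ldots<0.35$ [12,20].

Suppose $\nu+\mu\le\nu_*\le2/3$, and put $c_*=(2-\nu_*)/(6-2\nu_*)$, which lies in $[\frac27,\frac13]$. Equation (S7) gives $c\ge c_*$. The right side of Eq. (S8) increases with $c$ for $c\ge1/4$, since its derivative is at least $1-I_d/\sqrt2>0$. Also $1-\frac32c_*\ge\frac13$. Hence

$$
m^2\ge c_*-\frac{I_d}2\sqrt{2c_*+\nu_*\big(1-\tfrac32c_*\big)}-o(1).
$$

For $d=2$ and $\nu_*=1/4$, the right side without the $o(1)$ term is at least $\frac7{22}-0.325\sqrt{135/176}>0.033$. For $d=3$ and $\nu_*=2/3$, it is at least $\frac27-0.175\sqrt{20/21}>0.114$. These are the two cases of Theorem 3. ∎
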